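# Optimal Parallel Queries for a Minimum-Weight Basis in an Uncertainty Matroid

Claude

*Autonomous unpublished manuscript*

## Abstract

In explorable uncertainty, each input weight lies in a known interval and can be revealed by a query. For minimum spanning trees and minimum-weight matroid bases, the best deterministic algorithms make twice as many queries as an optimal certificate, but they are sequential. If all queries must be made at once, the ratio grows to $n$, the number of uncertain elements. We determine the trade-off between these extremes for uniform query costs.

We give a polynomial-time algorithm that keeps the optimal ratio $2$ on every matroid and uses at most $\lfloor\log_2 n\rfloor+1$ rounds of parallel queries. No deterministic $2$-competitive algorithm can save more than one round. For every number $k$ of rounds, we show that the optimal deterministic ratio lies between $n^{1/k}-1$ and $n^{1/k}+2$.

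We also settle the model with $b$ queries per round, in which Erlebach, Hoffmann and de Lima left the spanning tree problem open. Its optimal round-competitive ratio is $(1+o(1))\log b/\log\log b$.

## 1 Introduction

Let $M=(E,\mathcal I)$ be a matroid whose element weights $w_e$ are unknown. For each element we are given an *uncertainty area* $A_e$ containing $w_e$, which is an open interval or a single point. A query of $e$ reveals $w_e$. The task is to identify a minimum-weight basis (MWB) with few queries. For graphic matroids, this is the minimum spanning tree (MST) problem under uncertainty. An algorithm is $\rho$-*competitive* if it makes at most $\rho$ times as many queries as a smallest set of queries that certifies an MWB.

The best deterministic ratio is $2$ [4, 5]. The algorithms that achieve it make one or two queries and wait for the answers before choosing the next ones. When a query is a measurement or a request to a remote database, this waiting can dominate the running time. It is therefore natural to make queries in parallel *rounds*, where each round may depend only on the answers from earlier rounds.

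To see the difficulty, take a path with edges $x_1,\dots,x_m$ and join its ends by parallel edges $y_1,\dots,y_m$. Let $A_{x_i}=(0,4m-i)$ and $A_{y_i}=(i,5m)$. If all $x_i$ have weight $1/2$ and all $y_i$ have weight $4m$, then $m$ queries are needed. If instead $x_1$ has weight $4m-3/2$ and $y_1$ has weight $3/2$, then these two queries suffice. Thus two answers can make all other queries of a round useless. In a general matroid, they can also create conflicts between elements that did not interact before.

Our main result is that logarithmically many rounds suffice, with no loss in the competitive ratio.

### Related Work

**Sequential and non-adaptive algorithms.** The query model goes back to Kahan [10]. Erlebach et al. [5] proved that $2$ is the optimal deterministic ratio for MST, and Erlebach, Hoffmann and Kammer [4] extended the algorithm to matroids. Megow, Meißner and Skutella [11] gave a sequential randomized algorithm with ratio $1+1/\sqrt2$; see [7] for recent work on special cases. At the other extreme, Merino and Soto [13] computed an optimal query set for a single round. That set can be $n$ times larger than an optimal certificate [1, Appendix A]. Diwan et al. [2] study both extremes for stochastic binary weights.

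**Parallel queries.** Meißner [12] introduced the model with $k$ rounds of unlimited size and gave results for selection, sorting and MST. The bounds of order $n^{1/k}$ for finding the minimum of a single set go back to her work. For MST, we know of no earlier $k$-round guarantee better than order $n/k$, and of no constant-competitive algorithm with $o(n)$ rounds.

Erlebach, Hoffmann and de Lima [6] introduced a second model, which limits the number of queries per round and minimizes the number of rounds. They studied sorting, selection, and finding the minima of a given family of sets. They present the last problem as a first step towards MST. The obstacle they identify is that one does not know in advance which cycles have to be resolved.

**Verification and techniques.** Optimal certificates can be computed in polynomial time. This was shown by Erlebach and Hoffmann [3] for MST, and by Diwan, Hellerstein, Megow and Schlöter [1] for matroids with general uncertainty areas. Our starting point is the characterization of certificates in [1]. We also use the lower limit basis of [11]. Building a query set from successive optimal bases is reminiscent of Goemans and Vondrák [8], and geometrically growing rounds are the usual approach for a single set.

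### Our Results

Throughout, queries have uniform cost, and $n$ is the number of elements whose weight is not given. Our algorithms are deterministic and run in polynomial time with an independence oracle. Our lower bounds already hold for MST.

Our first algorithm is $2$-competitive and uses at most $\lfloor\log_2 n\rfloor+1$ rounds (Section 4). Every deterministic $2$-competitive algorithm needs $\lfloor\log_2 n\rfloor$ rounds. Even randomized algorithms need $\Omega(\log n)$ rounds for any constant ratio.

Our second algorithm uses any prescribed number $k$ of rounds and has ratio $\lceil n^{1/k}\rceil+1$ (Section 5). Every deterministic $k$-round algorithm has ratio larger than $n^{1/k}-1$. So, up to an additive constant, an arbitrary matroid is no harder than finding the minimum of a single set.

With at most $b$ queries per round, these algorithms yield the asymptotically optimal round-competitive ratio (Section 6). They also extend to general uncertainty areas when ties are broken by a fixed rule.

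Both algorithms guess the answers to their queries and simulate many steps ahead. The analysis rests on one inequality (Section 3). It shows that a wrong guess costs at most one query in each later step of its round, and that every such harmful guess yields a matching saving in each earlier step. If the number of steps doubles in each round, the savings cover the costs.

## 2 Preliminaries

We use standard matroid terminology. For a basis $B$ and $f\notin B$, the unique circuit in $B+f$ is denoted by $C_f^B$.

### 2.1 Uncertainty matroids and certificates

Each area $A_e$ is either an open interval $(L_e,U_e)$ or *trivial*, meaning that $A_e=\{w_e\}$ and $L_e=U_e=w_e$. Let $N$ be the set of non-trivial elements and let $n=|N|$.

A set $S\subseteq N$ is a *certificate* that *verifies* a basis $B^*$ if $B^*$ is an MWB for every choice of weights from the areas that agrees with $w$ on $S$. We write $\mathrm{OPT}$ for the minimum size of a certificate. Our algorithms make no query when $\mathrm{OPT}=0$, and bounds on the number of rounds refer to the case $\mathrm{OPT}\ge1$.

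Let $L_e(S)=U_e(S)=w_e$ for $e\in S$, and let $L_e(S)=L_e$ and $U_e(S)=U_e$ otherwise.

**Proposition 1** ([1, Section 2.3]). *A set $S$ verifies an MWB $B^*$ if and only if $U_e(S)\le L_f(S)$ for all $f\notin B^*$ and $e\in C_f^{B^*}-f$.*

### 2.2 Keys and greedy bases

We fix an order of $E$ and represent weights by *keys*, which are triples compared lexicographically. A weight $x\in A_e$ has the key $(x,0,e)$. Each $e\in N$ also has a *low key* $(L_e,+1,e)$ and a *high key* $(U_e,-1,e)$. These are its smallest and largest keys.

A *key vector* $v$ assigns to each element one of its keys. We identify $w$ with its key vector. The *greedy basis* $T(v)$ consists of the elements that are not spanned by elements with smaller keys. In particular, $T(w)$ is an MWB.

**Definition 2.** A set $S\subseteq N$ *pins* a key vector $w$ if $T(v)=T(w)$ for every key vector $v$ that agrees with $w$ on $S$.

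The next two lemmas are proved in Appendix A.

**Lemma 3.** *If $v'$ arises from $v$ by lowering the key of $e$, then either $T(v')=T(v)$, or $e\notin T(v)$ and $T(v')=T(v)+e-f$ for some $f\in T(v)$.*

**Lemma 4.** *A set $S\subseteq N$ is a certificate if and only if it pins $w$.*

### 2.3 Exchange properties

Let $B$ be the *lower limit basis*, that is, the greedy basis when all elements of $N$ have their low keys. It is computed once and never updated. We call $B$ and $E\setminus B$ the two *sides*. An element is *displaced* in $v$ if it belongs to the symmetric difference
$$\Delta(v)=T(v)\,\triangle\,B .$$

To *advance* an element means to raise its key if it is in $B$, and to lower its key otherwise. To *retract* it means the opposite. An element of $N$ is *pushed* if it is fully advanced, and *resting* if it is fully retracted:

| | resting | pushed | displaced if |
|---|---|---|---|
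| $e\in B$ | low key | high key | $e\notin T(v)$ |
| $e\notin B$ | high key | low key | $e\in T(v)$ |

In these terms, Lemma 3 takes a form that is symmetric in the two sides.

**Observation 5.** *If advancing $e$ changes the greedy basis, then $e$ becomes displaced and exactly one other element $f$ changes its status. Either $f$ is on the side of $e$ and stops being displaced, or $f$ is on the other side and becomes displaced. Retracting $e$ has the reverse effect.*

We will use the following immediate consequences.

**Observation 6.**

1. *Advancing a displaced element, or retracting an undisplaced one, does not change the greedy basis.*
2. *A displaced element stays displaced if we advance an element of the other side or retract a different element of its own side.*
3. *An undisplaced element stays undisplaced if we retract an element of the other side or advance a different element of its own side.*

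For disjoint sets $Q,Z\subseteq N$, let $v[Q,Z]$ be the key vector that agrees with $w$ on $Q$, has $Z$ resting, and has all other elements of $N$ pushed. The *front* is the set of pushed elements that are displaced:
$$F(Q,Z)=\bigl(N\cap\Delta(v[Q,Z])\bigr)\setminus(Q\cup Z).$$
Once $Q$ has been queried, the front can be computed by one run of the greedy algorithm. It also provides our stopping rule.

**Lemma 7.** *If $F(Q,\emptyset)=\emptyset$, then $Q$ pins $w$ and $T(w)=T(v[Q,\emptyset])$.*

*Proof.* Every key vector that agrees with $w$ on $Q$ arises from $v[Q,\emptyset]$ by retracting elements of $N\setminus Q$ one at a time. None of them is displaced, so no step changes the basis, by Observation 6(1). ∎

## 3 Charging queries to a certificate

In this section, $w$ may be any key vector and $S$ is any set that pins it. An element is *true* in $v$ if it has the same key as in $w$. Define
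$$P=\Delta(w)\qquad\text{and}\qquad H=P\cap S .$$
Our algorithms will guess that the elements they query are resting. The set $H$ contains the only elements for which this guess can do harm.

**Lemma 8.** $|P\setminus S|\le|H|$.

*Proof.* Let $e\in B\setminus S$. Obtain $v$ from $w$ by giving $e$ its smallest key. Then $T(v)=T(w)$, because $S$ pins $w$. The vector $v$ also arises from the vector defining $B$ by raising keys of elements other than $e$. By Lemma 3, $e$ stays in the basis during these changes. Hence $e\in T(w)$ and $e\notin P$.

This shows $P\cap B\subseteq H$ and $P\setminus S\subseteq P\setminus B$. Since $T(w)$ and $B$ have the same size, $|P\setminus B|=|P\cap B|$. The claim follows. ∎

The next lemma is the core of the analysis. In our applications, $Y$ is a set of new queries on one side, and $Z$ consists of the pending queries on that side. The set $X$ consists of queries on the other side, and $W$ consists of the elements that come after $X$.

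**Lemma 9 (Charging lemma).** *Let $v$ be a key vector. Let $Y,Z\subseteq N$ be disjoint sets on one side, and let $X,W\subseteq N$ be disjoint sets on the other side. Assume that the following hold in $v$.*

1. *The elements of $X\cup Y\cup W$ are pushed, and those of $Z$ are resting.*
2. *Every other element on the side of $Y,Z$ is true or pushed. Every other element on the side of $X,W$ is true or resting.*
3. *All elements of $Y$ are displaced, and no element of $W$ is.*

*Then*
$$|Y|\;\le\;|S\cap(X\cup Y)|+|(P\setminus S)\cap Y|+|H\cap Z|-|H\cap(X\cup W)| .$$

*Proof.* For a key vector $u$, define
$$\varphi(u)=\bigl|\Delta(u)\cap\bigl(Y\cup(S\cap Z)\bigr)\bigr|-|\Delta(u)\cap S\cap W| .$$
Obtain $u_0$ from $v$ by making all elements of $S$ true. Obtain $u_1$ from $v$ by making only the elements of $S\setminus(X\cup Y\cup Z)$ true. We bound $\varphi(u_1)$ from both directions.

*Lower bound.* By conditions 1 and 2, we can move from $v$ to $u_1$ as follows. First retract the elements of $S\cap W$. This changes nothing, by Observation 6(1). Every remaining step either retracts an element outside $Y$ on the side of $Y$, or advances an element outside $W$ on the side of $W$. By Observation 6(2) and (3), all of $Y$ stays displaced and all of $W$ stays undisplaced. Thus
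$$\varphi(u_1)\ge|Y| .$$

*Upper bound.* Since $S$ pins $w$, we have $\Delta(u_0)=P$, and therefore
$$\varphi(u_0)=|P\cap Y|+|H\cap Z|-|H\cap W| .$$
We move from $u_0$ to $u_1$ in three stages, one element at a time, and apply Observation 5 to each step.

- Push the elements of $H\cap(X\cup Y)$. They are already displaced, so nothing changes.
- Push the elements of $(S\setminus P)\cap(X\cup Y)$. An element of $X$ is not counted by $\varphi$ and changes the status of at most one other element. An element of $Y$ may add one to $\varphi$ itself, but the accompanying change cannot increase $\varphi$. In both cases, $\varphi$ grows by at most one.
- Make the elements of $S\cap Z$ resting. If a step changes the basis, the retracted element stops being displaced, which subtracts one from $\varphi$. The accompanying change adds at most one. So $\varphi$ does not grow.

Combining the two bounds gives
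$$|Y|\le|P\cap Y|+|H\cap Z|-|H\cap W|+|(S\setminus P)\cap X|+|(S\setminus P)\cap Y| .$$
Finally, substitute $|(S\setminus P)\cap X|=|S\cap X|-|H\cap X|$ and $|P\cap Y|+|(S\setminus P)\cap Y|=|S\cap Y|+|(P\setminus S)\cap Y|$. ∎

## 4 Computing an MWB with ratio 2 in logarithmically many rounds

This section proves our main result.

**Theorem 10.** *Algorithm 1 runs in polynomial time and identifies an MWB with at most $2\cdot\mathrm{OPT}$ queries. It uses at most $\lfloor\log_2n\rfloor+1$ rounds, and at most $\log_2\mathrm{OPT}+2$ rounds.*

The algorithm repeatedly takes the current front, guesses that its elements are resting, and computes the next front. We call these fronts *layers*. Round $i$ queries $2^{i-1}$ layers, some of which may be empty.

> **Algorithm 1.** Set $Q\gets\emptyset$. For $i=1,2,\dots$:
>
> 1. If $F(Q,\emptyset)=\emptyset$, return $T(v[Q,\emptyset])$.
> 2. Set $Z\gets\emptyset$. For $j=2^{i-1},\dots,2^i-1$, set $F_j\gets F(Q,Z)$ and $Z\gets Z\cup F_j$.
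> 3. Query all of $Z$ in one round, and set $Q\gets Q\cup Z$.

The output is correct by Lemma 7. Every round queries at least one new element, so the algorithm terminates. Let $Q_k$ be the set queried in the first $k$ rounds. A single inequality yields both the competitive ratio and the number of rounds.

**Lemma 11.** *Suppose that the algorithm executes at least $k\ge1$ rounds. Let $w'$ be a key vector that agrees with $w$ on $Q_k$, and let $S$ pin $w'$. With $P=\Delta(w')$ and $H=P\cap S$,*
$$|Q_k|\;\le\;2\,|S\cap Q_k|+|(P\setminus S)\cap Q_k|-|H\cap Q_k|-(2^k-1)\,|H\setminus Q_k| .$$

*Proof.* The first $k$ rounds are the same for $w$ and $w'$, so we may regard $w'$ as the true vector. Let $\lambda(e)$ be the index of the layer containing $e\in Q_k$, and let $\lambda(e)=\infty$ for $e\in N\setminus Q_k$.

Fix a layer $j$ of a round $i\le k$, and let $v$ be the vector that defines $F_j$. In $v$, an element $e\in N$ is true if $\lambda(e)<2^{i-1}$, resting if $2^{i-1}\le\lambda(e)<j$, and pushed if $\lambda(e)\ge j$. Among the pushed elements, exactly those with $\lambda(e)=j$ are displaced.

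Choose a side. On this side, let $Y$ consist of the elements with $\lambda(e)=j$, and $Z$ of those with $2^{i-1}\le\lambda(e)<j$. On the other side, let $X$ consist of the elements with $\lambda(e)=j$, and $W$ of those with $\lambda(e)>j$. These sets satisfy the conditions of Lemma 9. Adding its inequalities for the two choices of side gives
$$
\begin{aligned}
|F_j|\le{}&2|S\cap F_j|+|(P\setminus S)\cap F_j|\\
&+|\{e\in H:2^{i-1}\le\lambda(e)<j\}|-|\{e\in H:\lambda(e)\ge j\}| .
\end{aligned}
$$

Sum over $j=1,\dots,2^k-1$, and consider the contribution of an element $e\in H$ to the last two terms. If $e$ is queried in round $i\le k$, it is added $2^i-1-\lambda(e)$ times and subtracted $\lambda(e)$ times. Since $\lambda(e)\ge2^{i-1}$, its total contribution is at most $-1$. If $e\notin Q_k$, it is never added and is subtracted $2^k-1$ times. ∎

*Proof of Theorem 10.* Suppose that the algorithm executes $K\ge1$ rounds.

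*Competitive ratio.* Let $S$ be a smallest certificate. It pins $w$ by Lemma 4. Apply Lemma 11 with $k=K$ and $w'=w$, and then Lemma 8:
$$|Q_K|\le2|S|+|P\setminus S|-|H|\le2\cdot\mathrm{OPT}.$$

*Number of rounds.* We claim that $|Q_K|\ge2^{K-1}$. This is clear for $K=1$. Otherwise, apply Lemma 11 with $k=K-1$, $w'=v[Q_k,\emptyset]$ and $S=N$. The set $N$ pins every key vector. For this choice, $(P\setminus S)\cap Q_k=\emptyset$ and $H\setminus Q_k=F(Q_k,\emptyset)$. The latter set is non-empty because round $K$ is executed. Hence
$$|Q_k|\le2|Q_k|-(2^k-1),$$
that is, $|Q_k|\ge2^k-1$. Round $K$ adds at least one element, which proves the claim.

We obtain $2^{K-1}\le|Q_K|\le\min\{n,\,2\cdot\mathrm{OPT}\}$, which gives both bounds on $K$.

*Running time.* There are $2^K-1<2n$ layers, so the greedy algorithm is run $O(n)$ times. ∎

## 5 Computing an MWB in a given number of rounds

We now determine the optimal deterministic ratio for every number of rounds, up to an additive constant.

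**Theorem 12.** *For all $n,k\ge1$, there is a polynomial-time algorithm that uses at most $k$ rounds and is $(\lceil n^{1/k}\rceil+1)$-competitive. Every deterministic algorithm with at most $k$ rounds has competitive ratio larger than $n^{1/k}-1$, even for MST.*

### 5.1 Polynomial-time algorithm

Fix an integer $h\ge1$. Define $D_0=0$ and $D_i=h(D_{i-1}+1)$, so that $D_i=h+h^2+\dots+h^i$. We now construct the layers separately for the two sides. While the layers of one side are constructed, all unqueried elements of $N$ on the other side stay pushed.

> **Algorithm 2.** Set $Q\gets\emptyset$. For $i=1,2,\dots$:
>
> 1. If $F(Q,\emptyset)=\emptyset$, return $T(v[Q,\emptyset])$.
> 2. For each side $s\in\{B,E\setminus B\}$: set $Z\gets\emptyset$, and for $j=D_{i-1}+1,\dots,D_i$, set $F_j^s\gets F(Q,Z)\cap s$ and $Z\gets Z\cup F_j^s$.
> 3. Query all layers from Step 2 in one round, and add them to $Q$.

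Correctness again follows from Lemma 7. Let $K$ be the number of rounds and let $Q_i$ be the set queried in the first $i$ rounds. For $e\in N$, let $\lambda(e)$ be the index of its layer, with $\lambda(e)=\infty$ if $e$ is never queried. For the analysis, we also carry out Step 2 for $i=K+1$. All these additional layers are empty, because $F(Q_K,\emptyset)=\emptyset$.

Treating the sides separately ensures that a layer shields the elements behind it, whatever the later answers are.

**Lemma 13.** *Let $F_a^s$ be a layer of round $i$. Let $v$ be any key vector that agrees with $w$ on $Q_{i-1}$ and has $F_a^s$ pushed. Then no element of $W=\{e\in N\cap s:\lambda(e)>a\}$ is displaced in $v$.*

*Proof.* Let $u=v[Q_{i-1},Z]$ be the vector that defines $F_a^s$. In $u$, the elements of $W$ are pushed and undisplaced. We can move from $u$ to $v$ by retracting elements of $W$, retracting elements of the other side, and advancing elements of $Z\subseteq s\setminus W$. By Observation 6(1) and (3), none of these steps displaces an element of $W$. ∎

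**Lemma 14.** *Algorithm 2 makes at most $(h+1)\cdot\mathrm{OPT}$ queries.*

*Proof.* Assume $K\ge1$. Let $S$ be a smallest certificate, and define $P$ and $H$ as in Section 3.

Fix a side $s$, with other side $\bar s$, and an index $j\le hD_K$. Let $i\le K+1$ be the round of layer $j$, and let $a=\lceil j/h\rceil$. Then $a\le D_{i-1}+1$, so layer $a$ belongs to a round $i'\le i$.

Let $Y=F_j^s$, and let $v[Q_{i-1},Z]$ be the vector that defines this layer. Let $X=F_a^{\bar s}$ and $W=\{e\in N\cap\bar s:\lambda(e)>a\}$. Obtain $v$ from $v[Q_{i-1},Z]$ by pushing all of $X\cup W$, including elements that were already queried.

Conditions 1 and 2 of Lemma 9 hold by construction. The elements of $Y$ are still displaced, by Observation 6(2). The vector $v$ agrees with $w$ on $Q_{i'-1}$, since these elements have $\lambda(e)<a$. Thus no element of $W$ is displaced, by Lemma 13. Lemma 9 now gives
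$$
\begin{aligned}
|F_j^s|\le{}&|S\cap F_j^s|+|S\cap F_{\lceil j/h\rceil}^{\bar s}|+|(P\setminus S)\cap F_j^s|\\
&+|\{e\in H\cap s:D_{i-1}<\lambda(e)<j\}|-|\{e\in H\cap\bar s:\lambda(e)\ge\lceil j/h\rceil\}| .
\end{aligned}
$$

Sum over both sides and over $j=1,\dots,hD_K$. The left-hand sides sum to $|Q_K|$. The first three terms on the right sum to at most $|S|+h|S|+|P\setminus S|$.

In the last two terms, an element $e\in H$ queried in round $i$ is added $D_i-\lambda(e)$ times and subtracted $h\lambda(e)$ times. Since $D_i=h(D_{i-1}+1)\le h\lambda(e)$, it contributes at most $-1$. An unqueried element of $H$ contributes $-hD_K\le-1$. By Lemma 8,
$$|Q_K|\le(h+1)|S|+|P\setminus S|-|H|\le(h+1)|S| . \qquad∎$$

**Lemma 15.** *If Algorithm 2 executes $K\ge1$ rounds, then $|Q_K|\ge D_{K-1}+1$.*

*Proof.* Since round $K$ is executed, there is an element $e\in F(Q_{K-1},\emptyset)$. Let $s$ be its side. Suppose that $F_a^s=\emptyset$ for some $a\le D_{K-1}$. Then Lemma 13 applies to $v[Q_{K-1},\emptyset]$ and shows that $e$ is not displaced, a contradiction. So these $D_{K-1}$ layers are all non-empty, and round $K$ adds $e$. ∎

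For $h=\lceil n^{1/k}\rceil$, we have $D_{K-1}<n\le D_k$ by Lemma 15, and hence $K\le k$. The number of layers per side is $D_K=h(D_{K-1}+1)\le hn\le n^2$. Together with Lemma 14, this proves the upper bound of Theorem 12.

### 5.2 Lower bounds

We use the standard instance for finding a minimum (cf. [12]). Let $G_n$ consist of parallel edges $e_0,\dots,e_n$ with $A_{e_0}=\{n+1\}$ and $A_{e_d}=(d,n+3)$ for $1\le d\le n$. In the weight vector $w^\infty$, all non-trivial edges have weight $n+2$. The vector $w^d$ differs from it only in giving $e_d$ the weight $d+1/2$. This instance has two properties:

- For $w^d$, the set $\{e_1,\dots,e_d\}$ is a certificate.
- An algorithm that has only received the answer $n+2$ cannot stop while some $e_d$ with $d\ge1$ is unqueried. Indeed, the unique MSTs for $w^\infty$ and $w^d$ differ.

**Lemma 16.** *If a deterministic algorithm is $\rho$-competitive on $G_n$ and uses at most $k$ rounds, then $n\le\rho+\rho^2+\dots+\rho^k$.*

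*Proof.* Run the algorithm on $w^\infty$, and let $q_i$ be the number of queries in the first $i$ rounds. Then $q_0=0$ and $q_k=n$. If $q_i<n$, some $e_d$ with $1\le d\le q_i+1$ is unqueried after round $i$. The algorithm makes the same queries on $w^d$ in its first $i+1$ rounds. Hence $q_{i+1}\le\rho d\le\rho(q_i+1)$. This bound is trivial if $q_i=n$. The claim follows by induction. ∎

Since $\rho+\dots+\rho^k<(\rho+1)^k$, this completes the proof of Theorem 12. For $\rho=2$, it gives $n<2^{k+1}$, and so Theorem 10 is optimal up to one round.

**Corollary 17.** *Every deterministic $2$-competitive algorithm needs at least $\lfloor\log_2n\rfloor$ rounds on $G_n$ in the worst case.*

The following bound, proved in Appendix B, shows that randomization does not remove the need for logarithmically many rounds.

**Lemma 18.** *Every randomized algorithm that always identifies an MST within $k$ rounds has expected competitive ratio at least $k\bigl((n+1)^{1/k}-1\bigr)/(1+\ln n)$. In particular, a constant ratio requires $k=\Omega(\log n)$.*

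## 6 Applications

### 6.1 A best-possible algorithm for a bounded number of queries per round

In the model of [6], each round contains at most $b$ queries. The optimal number of rounds is $\mathrm{opt}_b=\lceil\mathrm{OPT}/b\rceil$. An algorithm is $\rho$-*round-competitive* if it uses at most $\rho\cdot\mathrm{opt}_b$ rounds.

**Theorem 19.** *With at most $b$ queries per round, an MWB can be identified in polynomial time within*
$$2\,\mathrm{opt}_b+\log_2\mathrm{opt}_b+\log_2b+2$$
*rounds. Moreover, the optimal deterministic round-competitive ratio is $(1+o(1))\log b/\log\log b$ as $b\to\infty$, both for MST and for general matroids.*

*Proof.* Suppose an algorithm makes $q$ queries in $K$ unrestricted rounds. Splitting each round into parts of size at most $b$ gives at most $q/b+K$ rounds. The first claim follows from Theorem 10 and $\mathrm{OPT}\le b\cdot\mathrm{opt}_b$.

For Algorithm 2 with $h\ge2$, Lemmas 14 and 15 give $h^{K-1}\le(h+1)\,\mathrm{OPT}$, and so $K\le3+\log_h\mathrm{OPT}$. After splitting, the number of rounds is at most
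$$(h+1)\,\mathrm{opt}_b+3+\log_h(b\cdot\mathrm{opt}_b)\le(h+4+\log_hb)\,\mathrm{opt}_b .$$
For $h=1+\lceil\log b/(\log\log b)^2\rceil$, the factor is $(1+o(1))\log b/\log\log b$.

For the lower bound, we use disjoint sets, as [6] does for its minimum problem. Let $t$ be the largest integer with $t^t\le b$, so that $t=(1+o(1))\log b/\log\log b$. Connect $t^{t-1}$ copies of $G_b$ in series. Initially, all copies are *active*.

In each of the first $t-1$ rounds, the adversary keeps active the $1/t$ fraction of active copies that receive the fewest queries in that round. These copies receive at most $b/t$ queries in total, and all of them are answered as in $w^\infty$. Every other active copy is deactivated and is assigned the weights $w^d$, where $d\ge1$ is its smallest index not queried before this round.

After $t-1$ rounds, one copy is still active. It has received fewer than $b$ queries, so the algorithm needs another round. Assign weights to this copy in the same way.

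Each copy has a certificate whose size is at most one plus the number of queries it received in rounds after which it stayed active. Therefore
$$\mathrm{OPT}\le t^{t-1}+(t-1)\,b/t\le b .$$
So $\mathrm{opt}_b=1$, while the algorithm uses at least $t$ rounds. ∎

### 6.2 General uncertainty areas

Now let each $A_e$ be a finite union of bounded open or closed intervals, as in [1]. If any MWB is an acceptable answer, no constant ratio is possible, even sequentially [5]. One can avoid this obstacle by asking for the solution selected by a fixed tie-breaking rule [9]. In our notation, the task is then to identify $T(w)$. The benchmark is the size of a smallest set $S$ such that $T(w')=T(w)$ for all real weights $w'$ from the areas that agree with $w$ on $S$.

**Corollary 20.** *The upper bounds of Theorems 10, 12 and 19 hold for identifying $T(w)$ with general uncertainty areas.*

*Proof.* Use $(L_e,0,e)$ as the low key if $L_e\in A_e$, and $(U_e,0,e)$ as the high key if $U_e\in A_e$. The shape of the areas was used only in Lemma 4. It therefore suffices to show that every set $S$ as above pins $w$.

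Let $v$ be a key vector that agrees with $w$ on $S$. A key with second coordinate $\pm1$ represents an endpoint that $A_e$ approaches but does not contain. We can replace all such keys by real weights from the areas, so close to these endpoints that the order of the elements is preserved. If several elements share an endpoint, we choose their weights successively closer to it, in the order required by $v$. The resulting weights $w'$ agree with $w$ on $S$. Hence $T(v)=T(w')=T(w)$. ∎

## A Missing proofs from Section 2

*Proof of Lemma 3.* For $f\ne e$, lowering the key of $e$ can only enlarge the set of elements with keys smaller than that of $f$. So $f\notin T(v)$ implies $f\notin T(v')$, and $T(v')\subseteq T(v)+e$. The claim follows because all bases have the same size. ∎

*Proof of Lemma 4.* If $S$ pins $w$, then it verifies $T(w)$.

Conversely, suppose that $S$ verifies $B^*$, and let $v$ be a key vector that agrees with $w$ on $S$. Consider $f\notin B^*$ and $e\in C_f^{B^*}-f$. By Proposition 1, $U_e(S)\le L_f(S)$. If $e$ or $f$ belongs to $N\setminus S$, this implies $v_e<v_f$, because the first two coordinates of every key of an element $g\in N$ lie strictly between $(L_g,0)$ and $(U_g,0)$.

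Consequently, an element of $N\setminus S$ outside $B^*$ has the largest key in its fundamental circuit, and is not in $T(v)$. For an element $e\in N\setminus S$ inside $B^*$, all elements with smaller keys lie in the span of $B^*-e$, so $e\in T(v)$. Thus the membership of each element of $N\setminus S$ in $T(v)$ does not depend on the choice of $v$.

Now transform $w$ into $v$ by changing the keys in $N\setminus S$ one at a time. The changed element never enters or leaves the greedy basis. By Lemma 3, the basis never changes, and so $T(v)=T(w)$. ∎

## B Missing proof from Section 5

*Proof of Lemma 18.* On $G_n$, choose $w^d$ with probability $1/(d(d+1))$ for $1\le d\le n$, and $w^\infty$ with probability $1/(n+1)$. Then
$$\mathbb E[\mathrm{OPT}]\le\mathbb E[\min\{d,n\}]=\sum_{i=1}^n\frac1i\le1+\ln n .$$

Fix the random choices of the algorithm. Let $Q_i$ be the set it queries in the first $i$ rounds on $w^\infty$, and let $q_i=|Q_i|$. As before, $q_0=0$ and $q_k=n$.

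On the random input, the algorithm queries $Q_i\setminus Q_{i-1}$ in round $i$ unless $e_d\in Q_{i-1}$. That event has probability at most
$$\sum_{d=1}^{q_{i-1}}\frac1{d(d+1)}=1-\frac1{q_{i-1}+1}.$$
By the inequality of arithmetic and geometric means, the expected number of queries is therefore at least
$$\sum_{i=1}^k\frac{q_i-q_{i-1}}{q_{i-1}+1}=\sum_{i=1}^k\left(\frac{q_i+1}{q_{i-1}+1}-1\right)\ge k\bigl((n+1)^{1/k}-1\bigr).$$
Averaging over the random choices of the algorithm proves the stated bound.

With $x=\ln(n+1)/k$, the bound is $\Omega((e^x-1)/x)$. A constant ratio thus forces $x=O(1)$, that is, $k=\Omega(\log n)$. ∎
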